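\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\Fb}{\hat F_{\alpha,\flat}}
\newcommand{\Vb}{V_{\alpha,\flat}}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[$\alpha$-Farey maps and normal numbers modulo one]
{$\alpha$-Farey maps and normal numbers\\ by reduction modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of Dajani, Kraaikamp, Nakada and Natsui,
for all $0<\alpha\le 1$. The first says that the $\alpha$-Farey map
$F_{\alpha,\flat}$ and the Farey map have isomorphic natural extensions. The
second says that the $\alpha$-continued fraction has the same normal numbers as
the regular one. Our proof of the second theorem uses neither Farey maps nor
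natural extensions. It rests on the fact that the two orbits of a number,
taken modulo one, have a common subsequence with bounded gaps.
\end{abstract}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it MSC2020:} Primary 11K50; Secondary 11K16, 37A44.}
\footnotetext{{\it Keywords:} Farey map, $\alpha$-continued fractions, natural
extension, normal numbers.}}

\section{Introduction}
Our aim is to simplify the proofs of the two main results of K.~Dajani,
C.~Kraaikamp, H.~Nakada and R.~Natsui in~\cite{DKNN}. We first recall the maps
involved.

Write $\{x\}=x-\lfloor x\rfloor$. The regular continued fraction is generated
by the \emph{Gauss map} $G(x)=\{1/x\}$, $G(0)=0$. This map preserves the measure
$d\mu_1=dx/((1+x)\log 2)$ on $[0,1]$ and is ergodic for it. Its slow version is
the \emph{Farey map}
\[
F(x)=\begin{cases} x/(1-x), & \text{if $0\le x<\frac12$};\\
(1-x)/x, & \text{if $\frac12\le x\le 1$},\end{cases}
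\]
whose natural extension was found by S.~Ito~\cite{I}.

Fix $0<\alpha\le1$ and let $\I_\alpha=[\alpha-1,\alpha)$. Nakada's
\emph{$\alpha$-continued fraction map}~\cite{N} is given on $\I_\alpha$ by
$G_\alpha(0)=0$ and
\[
G_\alpha(x)=\frac1{|x|}-a_\alpha(x),\qquad
a_\alpha(x)=\Big\lfloor \frac1{|x|}+1-\alpha\Big\rfloor .
\]
Its slow version is the \emph{$\alpha$-Farey map} on $[\alpha-1,1/\alpha]$,
\[
F_\alpha(x)=\begin{cases}
-x/(1+x), & \text{if $x<0$};\\
x/(1-x), & \text{if $0\le x\le \frac1{1+\alpha}$};\\
(1-x)/x, & \text{if $x>\frac1{1+\alpha}$}.
\end{cases}
\]
The first return map of $F_\alpha$ to $[\alpha-1,1]$ is
\begin{equation}\label{eq:flat}
F_{\alpha,\flat}(x)=\begin{cases}
-(1+2x)/x, & \text{if $x<-\frac12$};\\
-x/(1+x), & \text{if $-\frac12\le x<0$};\\
x/(1-x), & \text{if $0\le x\le\frac12$};\\
(1-2x)/x, & \text{if $\frac12<x\le\frac1{1+\alpha}$};\\
(1-x)/x, & \text{if $x>\frac1{1+\alpha}$}.
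\end{cases}
\end{equation}

For $\alpha\ge\frac12$, Natsui~\cite{Na1,Na2} introduced these maps and
identified the natural extension of $F_{\alpha,\flat}$ with that of $F$. In the
same range, Kraaikamp and Nakada~\cite{KN} proved that $G_\alpha$ and $G$ have the
same normal numbers. Both results were extended to all $\alpha>0$
in~\cite[Theorems 3 and 4]{DKNN}. There the natural extension of $F_\alpha$ is
first built as a tower over the planar domain of Kraaikamp, T.~A.~Schmidt and
W.~Steiner~\cite{KSS}, and the isomorphism is obtained after inducing.
Normality is then carried through two further induced systems, each with its own
coding, and across the isomorphism.

We obtain both results, independently of each other, by reducing modulo one.
In \S2 we see that $F_{\alpha,\flat}$ then becomes $F$, and that two points with
the same reduction merge when that reduction enters $(\frac1{1+\alpha},1)$. In \S3
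this gives the isomorphism (Theorem~\ref{thm:iso}). In \S4 we use that the orbits
under $G$ and $G_\alpha$ meet modulo one at bounded intervals. So if one orbit
is normal, all limit distributions of the other are absolutely continuous, and
only one such distribution is possible (Theorem~\ref{thm:normal}). The proof of
Theorem~\ref{thm:normal} consists of Lemma~\ref{lem:meet} and \S4. Apart from
the ergodic theorem and basic facts on weak convergence, it assumes only the
invariance and ergodicity of $\mu_1$. We do not treat the natural extension of
$F_\alpha$ itself or the non-$\phi$-mixing property, which are also studied
in~\cite{DKNN}.

Several ingredients have precedents. Lemma~\ref{lem:meet} is a form of the
classical conversion between regular and by-excess continued fractions;
compare~\cite[\S4]{KSS}. The principle that upper bounds on frequencies suffice
for normality is due to I.~I.~Piatetski-Shapiro~\cite{PS}; see~\cite{AM} for a
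treatment by empirical measures. J.~Vandehey~\cite[\S2.2]{V} used it to compare a
map with its powers, and his argument is the model for our
Lemma~\ref{lem:dom}. The translation $\psi$ of \S3 and the identities
in~\eqref{eq:cases} come from~\cite{DKNN}. Our construction of $\psi$ is an
instance of the coupling from the past of J.~Propp and D.~Wilson~\cite{PW}. The
closest work to \S3 after~\cite{DKNN} is that of Dajani, Kraaikamp and
S.~Sanderson~\cite{DKS}. They obtain the natural extension of $G_\alpha$ by
inducing Ito's map on a region defined by a backward hitting time.

\section{Basic properties of the maps modulo one}
Let $X=(0,1)\setminus\Q$. The bijection $x\mapsto\{x\}$ from $\I_\alpha$ to
$[0,1)$ conjugates $G_\alpha$ to
\[
T_\alpha(x)=\begin{cases}\{1/x\}, & \text{if $0<x<\alpha$};\\
\{1/(1-x)\}, & \text{if $\alpha\le x<1$},\end{cases}
\]
where we put $T_\alpha(0)=T_\alpha(1)=0$. Note that $T_1=G$ and
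$T_\alpha(X)\subset X$.

\begin{lem}\label{lem:meet}
Let $x\in X$. If $x<\alpha$, then $T_\alpha(x)=G(x)$. If $x\ge\alpha$, then
$T_\alpha^{a}(x)=G^2(x)$, where $a=\lfloor 1/x\rfloor\le 1/\alpha$.
\end{lem}

\begin{proof}
The first claim is the definition. For the second, write $x=1/(a+t)$ with
$t=G(x)$. For $1\le k\le a$ we have $1/(k+t)\ge x\ge\alpha$, so
\[
T_\alpha\Big(\frac1{k+t}\Big)=\Big\{1+\frac1{k-1+t}\Big\}
=\begin{cases}1/(k-1+t), & \text{if $k\ge2$};\\ G(t), & \text{if $k=1$}.\end{cases}
\]
Apply this for $k=a,a-1,\dots,1$.
\end{proof}

We turn to the Farey maps. In the plane we discard all points with a rational
coordinate. If $H$ is one of $F$, $F_\alpha$, $F_{\alpha,\flat}$, $G_\alpha$, we
put $\hat H(x,y)=(Mx,My)$, where $M$ is the linear fractional transformation
that $H$ applies to $x$. Every map $(x,y)\mapsto(Mx,My)$ with
$M\in\mathrm{GL}(2,\Z)$ preserves the measure
\[
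d\hat\mu=\frac{dx\,dy}{(x-y)^2}.
\]
The map $\hat F$ is a bijection of $V_1=(0,1)\times(-\infty,0)$: its two branches
have images $\{y>-1\}$ and $\{y<-1\}$. With $\one=(1,1)$, define
\[
E=V_1\cup\{z-\one : z=(x,y)\in V_1,\ x\ge\alpha\},\qquad
R=\{(x,y)\in V_1: x>\tfrac1{1+\alpha}\}.
\]
The first union is disjoint. Let $\pi:E\to V_1$ send both $z$ and $z-\one$ to $z$.

\begin{lem}\label{lem:merge}
We have $\Fb(E)\subset E$ and $\pi\circ\Fb=\hat F\circ\pi$ on $E$. If $z\in R$,
then $\Fb$ maps $\pi^{-1}(z)$ to a single point.
\end{lem}

\begin{proof}
Let $w\in E$ and $z=(x,y)=\pi(w)$. Substitution in the five lines
of~\eqref{eq:flat} gives, in the same order,
\begin{equation}\label{eq:cases}
\Fb(w)=\begin{cases}
\hat F(z)-\one, & \text{if $w=z-\one$ and $x<\frac12$};\\
\hat F(z), & \text{if $w=z-\one$ and $x>\frac12$};\\
\hat F(z), & \text{if $w=z$ and $x<\frac12$};\\
\hat F(z)-\one, & \text{if $w=z$ and $\frac12<x\le\frac1{1+\alpha}$};\\
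\hat F(z), & \text{if $w=z$ and $x>\frac1{1+\alpha}$}.
\end{cases}
\end{equation}
In the first line $F(x)>x\ge\alpha$, and in the fourth $F(x)\ge\alpha$. Hence
$\Fb(w)$ always lies in $E$ and projects to $\hat F(z)$. For $z\in R$ only the
second and fifth lines occur.
\end{proof}

\section{The natural extension of $F_{\alpha,\flat}$}
We use the following classical facts about Ito's natural extension;
see~\cite{I,BY}, where the second coordinate is $y/(y-1)$.
\begin{itemize}
\item[(a)] The invertible system $(V_1,\hat\mu,\hat F)$ is conservative and
ergodic. In particular, almost every backward orbit enters a given set of
positive measure infinitely often.
\item[(b)] A point $z\in V_1$ is determined by the first coordinates of the
points $\hat F^{-n}(z)$, $n\ge0$.
\end{itemize}

To state the theorem in the form given in~\cite{DKNN}, we recall the domain used
there. Let $\Omega_\alpha^*$ be the image under $(x,y)\mapsto(x,-1/y)$ of the
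standard natural extension domain of $G_\alpha$. By~\cite[Theorem~1]{KSS}:
\begin{itemize}
\item[(c)] $\Omega^*_\alpha$ is a Borel subset of $\I_\alpha\times(-\infty,-1)$ of
positive measure, and $\hat G_\alpha(\Omega_\alpha^*)=\Omega_\alpha^*$, up to null
sets.
\end{itemize}
For $w=(x,y)\in\Omega_\alpha^*$, put $\varepsilon=\operatorname{sgn}x$,
$a=a_\alpha(x)$ and $w_i=\hat F_\alpha^i(w)$. Since
$a-1+\alpha\le 1/|x|<a+\alpha$, the definition of $F_\alpha$ gives
\[
w_i=\Big(\frac1{\varepsilon/x-i},\frac1{\varepsilon/y-i}\Big)\quad(1\le i<a),
\qquad w_a=\hat G_\alpha(w).
\]
The domain $\Vb$ of~\cite{DKNN} consists of those points $w_i$, with
$w\in\Omega_\alpha^*$ and $0\le i<a$, whose first coordinate is at most $1$.
The first return map $\Fb$ sends each of them to the next point of the list
$w_0,\dots,w_a$ with first coordinate at most $1$. By (c), the points $w_a$ fill
the same set as the points $w_0$. Also $\Omega_\alpha^*\subset E$ and
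$\Fb(E)\subset E$. Thus, up to null sets,
\begin{equation}\label{eq:V}
\Fb(\Vb)=\Vb\subset E,\qquad \hat\mu(\Vb)>0 .
\end{equation}

\begin{thm}\label{thm:iso}
Let $0<\alpha\le1$. Up to null sets, $\pi$ is a bijection from $\Vb$ onto $V_1$.
Its inverse $\psi$ preserves $\hat\mu$, and
\[
\psi^{-1}\circ\Fb\circ\psi=\hat F\quad\text{a.e.\ on $V_1$}.
\]
Moreover, $(\Vb,\hat\mu,\Fb)$ is a natural extension of $F_{\alpha,\flat}$ with
the projection of $\hat\mu$ to the first coordinate.
\end{thm}

\begin{proof}
Let $Z$ be the set of $z\in V_1$ such that $\hat F^{-n}(z)\in R$ for infinitely
many $n\ge1$. It is $\hat F$-invariant, and it has full measure by (a). For
$z\in Z$, Lemma~\ref{lem:merge} shows that the sets
\[
\Fb^{\,n}(E)\cap\pi^{-1}(z)=\Fb^{\,n}\big(\pi^{-1}(\hat F^{-n}(z))\big),
\qquad n\ge1,
\]
are non-empty and decreasing, and reduce to one point as soon as
$\hat F^{-n}(z)\in R$. Hence $V=\bigcap_n\Fb^{\,n}(E)$ contains exactly one point
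$\psi(z)$ above $z$, namely
\[
\psi(z)=\Fb^{\,n}\big(\hat F^{-n}(z)\big)\quad\text{for all large $n$}.
\]
This formula shows that $\psi$ is Borel and that $\Fb\circ\psi=\psi\circ\hat F$.
The map $\psi$ is injective and $\psi(z)\in\{z,z-\one\}$, so it preserves
$\hat\mu$. Finally, $V\setminus\psi(Z)$ lies in the null set
$\pi^{-1}(V_1\setminus Z)$. So $\psi$ is an isomorphism from
$(V_1,\hat\mu,\hat F)$ to $(V,\hat\mu,\Fb)$, with inverse $\pi$.

The first coordinate is a factor map from this invertible system to
$F_{\alpha,\flat}$. The first coordinates along the backward orbit of $\psi(z)$
reduce modulo one to those along the backward orbit of $z$. By (b) they separate
the points of $\psi(Z)$, and so they generate its Borel $\sigma$-algebra. Thus
$(V,\hat\mu,\Fb)$ is a natural extension of $F_{\alpha,\flat}$.

It remains to identify $V$. By~\eqref{eq:V}, up to null sets,
$\Vb=\Fb^{\,n}(\Vb)\subset\Fb^{\,n}(E)$ for every $n$. So $\Vb$ is an invariant
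subset of $V$ of positive measure, and ergodicity gives $\Vb=V$.
\end{proof}

\begin{rem}
The set $D$ in~\cite[Theorem~3]{DKNN} is $\pi(\Vb)$, so Theorem~\ref{thm:iso}
includes the equality $D=V_1$. The result of~\cite{KSS} enters only in the last
paragraph of the proof, to match $V$ with the domain of~\cite{DKNN}. The natural
extension and the isomorphism are constructed without it.
\end{rem}

\section{Application of Lemma~\ref{lem:meet} to normal numbers}
\subsection{Empirical measures}
For $T:[0,1]\to[0,1]$ and $x\in X$, put
\[
e_N(T,x)=\frac1N\sum_{n=0}^{N-1}\delta_{T^n(x)} .
\]
We regard these as measures on the compact interval $[0,1]$, so every
subsequence has a weak limit point, which is a probability measure. Recall from
\cite[\S2]{B} that if $e_N\to\nu$ weakly, then $\int g\,de_N\to\int g\,d\nu$ for
every bounded Borel function $g$ that is continuous $\nu$-almost everywhere.

Off a countable set, $T_\alpha$ consists of countably many linear fractional
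branches on open intervals. Hence each iterate $T_\alpha^j$ is continuous outside
a countable set, and preimages of Lebesgue null sets under it are null.

\begin{lem}\label{lem:dom}
Let $(S,T)$ be either $(G,T_\alpha)$ or $(T_\alpha,G)$, and let $x\in X$. If
$e_N(S,x)$ converges weakly to an absolutely continuous measure $\mu$, then every
weak limit point $\nu$ of $e_N(T,x)$ is absolutely continuous and $T$-invariant.
\end{lem}

\begin{proof}
Let $L=\max(2,\lfloor1/\alpha\rfloor)$. Repeated use of Lemma~\ref{lem:meet} gives
integers $0=m_0<m_1<\cdots$ and $0=n_0<n_1<\cdots$, both sequences having gaps at
most $L$, such that $T^{m_i}(x)=S^{n_i}(x)$ for all $i$. Let $f\ge0$ be
continuous on $[0,1]$ and put $g=\sum_{j=0}^{L-1}f\circ T^j$. Since $m_N\ge N$ and
$n_{N-1}<LN$,
\[
\sum_{m<N}f(T^m(x))\le\sum_{i<N}g(T^{m_i}(x))
=\sum_{i<N}g(S^{n_i}(x))\le\sum_{n<LN}g(S^n(x)).
\]
The function $g$ is bounded and continuous $\mu$-a.e. Dividing by $N$ and passing
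to the limit, we get $\int f\,d\nu\le L\int g\,d\mu$. As $f\ge 0$ is arbitrary,
\[
\nu\le L\sum_{j=0}^{L-1}\mu\circ T^{-j},
\]
so $\nu$ is absolutely continuous. It follows that $f\circ T$ is continuous
$\nu$-a.e. We may therefore pass to the limit in
$|\int(f\circ T-f)\,de_N(T,x)|\le 2\|f\|_\infty/N$, which gives
$\int f\circ T\,d\nu=\int f\,d\nu$.
\end{proof}

The next lemma is due to L.~Luzzi and S.~Marmi~\cite{LM}, and the definition of
$\alpha$-normality presupposes it. It too follows from Lemma~\ref{lem:meet}.

\begin{lem}\label{lem:unique}
The map $T_\alpha$ has exactly one absolutely continuous invariant probability
measure $\mu_\alpha$.
\end{lem}

\begin{proof}
By the ergodic theorem, $e_N(G,x)\to\mu_1$ for some $x\in X$, so
Lemma~\ref{lem:dom} gives existence. For uniqueness, let $f$ be continuous and put
$h(x)=\limsup_N\int f\,de_N(T_\alpha,x)$. Then $h\circ T_\alpha=h$ on $X$. By
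Lemma~\ref{lem:meet}, $h(x)=h(G(x))$ for $x<\alpha$, and $h(x)=h(G^2(x))$ for
$x\ge\alpha$. So $d=|h-h\circ G|$ satisfies
\[
d(x)=0\ \text{ for $x<\alpha$},\qquad d(x)=d(G(x))\ \text{ for $x\ge\alpha$}.
\]
Almost every $G$-orbit enters $(0,\alpha)$, hence $d=0$ a.e. Since $G$ is ergodic,
$h$ equals a constant $c$ Lebesgue-a.e. For any absolutely continuous
$T_\alpha$-invariant probability measure $\nu$, the ergodic theorem now gives
$\int f\,d\nu=\int h\,d\nu=c$. This determines $\nu$.
\end{proof}

\subsection{Normal numbers}
A \emph{cylinder} of rank $n$ is a subset of $\I_\alpha$ on which the first $n$
signed digits $\operatorname{sgn}(G_\alpha^j(x))\,a_\alpha(G_\alpha^j(x))$,
$0\le j<n$, take prescribed values. We transfer cylinders to $[0,1)$ by
$x\mapsto\{x\}$. A number $x\in X$ is \emph{$\alpha$-normal} if
$e_N(T_\alpha,x)(C)\to\mu_\alpha(C)$ for every cylinder $C$. This is the
definition of~\cite{DKNN}, which refers to the $G_\alpha$-orbit of whichever of
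$x$ and $x-1$ lies in $\I_\alpha$.

As usual, $x$ is $\alpha$-normal if and only if $e_N(T_\alpha,x)\to\mu_\alpha$
weakly. Indeed, cylinders are intervals, so weak convergence implies normality.
Conversely, any two cylinders are nested or disjoint, and their lengths tend to
$0$ with the rank, because $|G_\alpha'|\ge\max(\alpha,1-\alpha)^{-2}>1$ for
$\alpha<1$ and $|(G^2)'|\ge4$. Thus each open set $U\subset[0,1]$ is, apart from
rational points, a countable disjoint union of cylinders. Normality then gives
$\liminf_N e_N(T_\alpha,x)(U)\ge\mu_\alpha(U)$, which is weak convergence by the
portmanteau theorem.

\begin{thm}\label{thm:normal}
Let $0<\alpha\le1$. An irrational number $x\in(0,1)$ is $\alpha$-normal if and
only if it is $1$-normal.
\end{thm}

\begin{proof}
Let $x$ be $1$-normal. By Lemma~\ref{lem:dom} with $(S,T)=(G,T_\alpha)$, every weak
limit point of $e_N(T_\alpha,x)$ is an absolutely continuous $T_\alpha$-invariant
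probability measure. By Lemma~\ref{lem:unique} it equals $\mu_\alpha$. So
$e_N(T_\alpha,x)\to\mu_\alpha$, and $x$ is $\alpha$-normal. The converse is the
same argument with $(S,T)=(T_\alpha,G)$.
\end{proof}

\end{document}
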